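\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{How far can the hyperbolic phase of the Brans-Dicke field account for dark matter?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a massive Brans-Dicke (BD) field with a hyperbolic phase can give the Friedmann law $H^2=H_0^2[\Omega_{\Lambda0}+\Omega_{M0}(a_0/a)^{\alpha}]$, $\alpha=3+1/(\omega+1)$, exactly and at all times without dark matter. This holds for every $\omega>0$ and every baryon fraction, and is impossible for a real or complex field. We also prove that linear baryon perturbations inside the horizon then grow by at most a constant times $(\Omega_M/\Omega_{DM})^{2-4/\alpha}$, uniformly in wavenumber and time. The exponent is optimal. The phase can thus replace dark matter in the expansion, but not in the linear growth of structure.
\end{abstract}

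\section{Introduction}

Most of the content of the universe is known only through its gravity. In the standard $\Lambda$CDM model about 69\% of the present density is dark energy, 26\% is cold dark matter and 5\% is baryonic \cite{planck}. Dark matter has two cosmological tasks in this model. It supplies most of the $a^{-3}$ term of the Friedmann equation, and it lets density perturbations grow by a factor of order $10^3$ after recombination.

Scalar fields are the usual candidates for a dynamical dark sector. Quintom models contain two fields with kinetic terms of opposite sign \cite{feng}. In the hessence model these form one field with a hyperbolic phase \cite{wei}. In Brans-Dicke (BD) theory \cite{brans} the scalar also sets the gravitational constant. If its coupling and potential are free functions, they can be reconstructed from a prescribed cosmological history \cite{beps}. Here we allow only a constant coupling $\omega$ and a mass term.

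For a real field, the flat dust solutions of this theory were found by Uehara and Kim \cite{uehara}, see also \cite{lorenz}. A special solution obeys an exact Friedmann law with matter term $a^{-\alpha}$, where $\alpha=3+1/(\omega+1)$ \cite{ack,boisseau}. A complex phase \cite{ack} or shear \cite{akarsu} adds a term $a^{-2\alpha}$ to it. In these solutions the $a^{-\alpha}$ term comes entirely from the dust, so dark matter is still needed. Hrycyna, Szyd{\l}owski and Kamionka obtained a dark matter term from the BD field itself, in solutions linearized about a de Sitter point \cite{hrycyna}. Recently Gervani \textit{et al} studied a baryon-only BD model with $\omega=-1$ and its Horndeski extension \cite{gervani1,gervani2}. They found numerically that structure forms too late, because the source in the growth equation is suppressed by a factor $1/H$.

Ar\i k, \c{C}al\i k and \c{C}ifter \cite{acc} gave the massive BD field a hyperbolic phase. They solved the vacuum equations to second order in $a^{-\alpha}$ and read the first-order term as dark matter at late times. Their expansion does not show whether this behaviour extends to the past, survives the addition of baryons, or helps structure to form. We settle these three questions. The homogeneous equations are treated exactly, and the linear perturbations are treated without the quasi-static approximation.

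\section{Field Equations}

The field has components $\phi_1=\phi_R\cosh\Psi$ and $\phi_2=\phi_R\sinh\Psi$. In the signature $(-+++)$ the action of \cite{acc} is
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\Big(\frac{R}{8\omega}-\frac{m^2}{2}\Big)(\phi_1^2-\phi_2^2)-\frac12(\nabla\phi_1)^2+\frac12(\nabla\phi_2)^2+L_M\right],
\end{equation}
with $\omega>0$ and $m>0$. We set
\begin{equation}
\Phi=e^{\sigma}=\frac{\phi_R^2}{4\omega},\qquad \psi=2\Psi,\qquad \Lambda=2\omega m^2 .
\end{equation}
The gravitational Lagrangian becomes $\frac12\Phi[R-2\Lambda-\omega(\nabla\sigma)^2+\omega(\nabla\psi)^2]$, and the gravitational constant $G$ is proportional to $1/\Phi$. Varying the action and eliminating $R$ with the equation for $\sigma$ gives
\begin{gather}
\Phi R_{\mu\nu}=T_{\mu\nu}+\omega\Phi(\partial_\mu\sigma\partial_\nu\sigma-\partial_\mu\psi\partial_\nu\psi)+\nabla_\mu\nabla_\nu\Phi-(\omega+1)g_{\mu\nu}\Box\Phi,\label{ricci}\\
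(2\omega+3)\Box\Phi=T-2\Lambda\Phi,\qquad \nabla^\mu(\Phi\nabla_\mu\psi)=0.\label{scalars}
\end{gather}
The matter is dust of density $\rho$, which represents the baryons.

For the flat Robertson-Walker metric let $H=\dot a/a$ and $\rho=M/a^3$ with $M\ge0$. We use the variable $y=a^3\Phi$, which is standard in exact BD cosmology. The field equations are equivalent to
\begin{gather}
\frac{1}{\omega+1}\frac{d}{dt}(yH)=\frac{d}{dt}(y\dot\sigma)=\frac{M+2\Lambda y}{2\omega+3},\qquad \frac{d}{dt}(y\dot\psi)=0,\label{evol}\\
3H^2+3H\dot\sigma-\frac\omega2(\dot\sigma^2-\dot\psi^2)=\Lambda+\frac My .\label{constraint}
\end{gather}
By (\ref{evol}) there are two constants of motion,
\begin{equation}
c=y\Big(\frac{H}{\omega+1}-\dot\sigma\Big),\qquad q=y\dot\psi .\label{charges}
\end{equation}
A real field has $q=0$. A complex field is obtained by replacing $q^2$ with $-q^2$. We define
\begin{equation}
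\alpha=\frac{3\omega+4}{\omega+1},\quad \mu^2=2\Lambda\frac{3\omega+4}{2\omega+3},\quad H_\infty=\frac\mu\alpha,\quad
\Delta=\frac{\omega(\omega+1)}{2\omega+3}\,\frac{q^2-c^2}{y^2},
\end{equation}
so that $3<\alpha<4$. Eliminating $\dot\sigma$ by (\ref{charges}) from $\dot y/y=3H+\dot\sigma$, (\ref{evol}) and (\ref{constraint}), we get
\begin{align}
\alpha H&=\frac{\dot y+c}{y},\label{Hy}\\
\dot H+\alpha H^2-\frac{cH}{y}&=\alpha H_\infty^2+\frac{\omega+1}{2\omega+3}\frac My,\label{E1}\\
\alpha H^2-\frac{2cH}{y}&=\alpha H_\infty^2+2\,\frac{\omega+1}{2\omega+3}\frac My-\Delta .\label{E2}
\end{align}
For $H>0$ we let a prime denote $d/d\ln a$ and introduce
\begin{equation}
\epsilon=-\frac{\dot H}{H^2},\qquad \beta=\frac{\omega+1}{2\omega+3}\frac{M}{yH^2},\qquad
\gamma=\frac{c}{yH}=\frac1{\omega+1}+\frac{\dot G}{GH}.\label{defs}
\end{equation}
Equation (\ref{Hy}) says that $y'/y=\alpha-\gamma$. Hence
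\begin{equation}
\gamma'=\gamma(\epsilon+\gamma-\alpha).\label{gammaprime}
\end{equation}

We next derive the equations for scalar perturbations. The dust is geodesic and irrotational, so we may use synchronous coordinates comoving with it. Let $\Theta$ and $\Sigma_{ij}$ be its expansion and shear, and let $\mathcal D_i$ be the spatial covariant derivative. Then $\dot\rho=-\Theta\rho$. The Raychaudhuri equation and (\ref{ricci}), (\ref{scalars}) give, exactly,
\begin{gather}
-\dot\Theta-\frac{\Theta^2}{3}-\Sigma_{ij}\Sigma^{ij}=\ddot\sigma+(\omega+1)\dot\sigma^2-\omega\dot\psi^2+\frac{(\omega+2)\rho/\Phi-2(\omega+1)\Lambda}{2\omega+3},\\
\ddot\sigma+(\Theta+\dot\sigma)\dot\sigma-\Phi^{-1}\mathcal D^i(\Phi\mathcal D_i\sigma)=\frac{\rho/\Phi+2\Lambda}{2\omega+3},\\
\ddot\psi+(\Theta+\dot\sigma)\dot\psi-\Phi^{-1}\mathcal D^i(\Phi\mathcal D_i\psi)=0 .
\end{gather}
Consider a mode of wavenumber $k>0$. Let $\delta$ be the comoving density contrast, which for $M=0$ refers to test dust. Let $s$ and $\chi$ be the perturbations of $\sigma$ and $\psi$, and put $D=\delta-s$. The perturbation of $\Theta$ is $-\dot\delta$. With $r=M/[(2\omega+3)y]$, the linearized equations are
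\begin{align}
\ddot D+2H\dot D&=2[(\omega+1)\dot\sigma-H]\dot s-2\omega\dot\psi\dot\chi+(\omega+2)rD,\label{linD}\\
\ddot s+\frac{\dot y}{y}\dot s+\frac{k^2}{a^2}s&=\dot\sigma\dot D+rD,\\
\ddot\chi+\frac{\dot y}{y}\dot\chi+\frac{k^2}{a^2}\chi&=\dot\psi\dot D .
\end{align}
Their six initial values are free, since the energy and momentum constraints only fix the spatial curvature and the shear.

By (\ref{charges}), the coefficients of $\dot s$ and $\dot\chi$ in (\ref{linD}) are both constant multiples of $1/y$. For $c\neq0$ only one combination of the fields therefore acts on $D$, namely
\begin{equation}
\nu=(\omega+1)s+\omega\frac qc\,\chi .
\end{equation}
With $\ell=k/(aH)$, so that $\ell'=(\epsilon-1)\ell$, and with $\kappa=\omega+1-\omega q^2/c^2$, the system becomes
\begin{align}
D''+(2-\epsilon)D'&=-2\gamma\nu'+(\alpha-2)\beta D,\label{PD}\\
\nu''+(\alpha-\gamma-\epsilon)\nu'+\ell^2\nu&=(1-\kappa\gamma)D'+\beta D,\label{Pnu}\\
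s''+(\alpha-\gamma-\epsilon)s'+\ell^2s&=(\alpha-3-\gamma)D'+(\alpha-3)\beta D.\label{Ps}
\end{align}

\section{Solutions}

\paragraph{The general background.}
Equations (\ref{evol}) give $\ddot y=\mu^2(y+M/2\Lambda)$, so
\begin{equation}
y=y_+e^{\mu t}+y_-e^{-\mu t}-\frac{M}{2\Lambda}.\label{ygen}
\end{equation}
By (\ref{Hy}) the left side of (\ref{E2}) equals $(\dot y^2-c^2)/(\alpha y^2)$. The constraint is therefore
\begin{equation}
\dot y^2=\mu^2\Big(y^2+\frac M\Lambda y\Big)+K,\qquad K=c^2+\frac{\omega(3\omega+4)}{2\omega+3}(c^2-q^2),\label{K}
\end{equation}
which fixes the product $y_+y_-$. Together with (\ref{charges}) and (\ref{Hy}) this is the general solution. If $y_+>0$, then $H\to H_\infty$ at late times. If also $K>0$, then $y$ vanishes at a time that we call $t=0$, and near it
\begin{equation}
y\simeq\sqrt K\,t,\qquad a\propto t^{p},\qquad p=\frac1\alpha\Big(1+\frac{c}{\sqrt K}\Big).\label{p}
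\end{equation}

To compare with \cite{acc}, take $M=0$ and normalize $u\propto a^{-\alpha}$ so that $uy\to1$. Integrating (\ref{Hy}) gives $1/y=u-cu^2/\mu+O(u^3)$, and hence
\begin{equation}
\frac{H}{H_\infty}=1+\frac c\mu\,u+\frac{K-2c^2}{2\mu^2}\,u^2+O(u^3).
\end{equation}
The first-order term is set by $c$, and the phase enters only at higher order. In \cite{acc} the $u^2$ term was set to zero, which means $K=2c^2$. The exact continuation of that solution has $p=(1+2^{-1/2})/\alpha$. For large $\omega$ it behaves approximately as $H^2\propto a^{-3.51}$ in the past, so it does not remain dust-like. A different choice of the phase does.

\paragraph{The exact Friedmann law.}
Subtracting (\ref{E2}) from twice (\ref{E1}) removes both $M/y$ and $cH/y$:
\begin{equation}
2\dot H+\alpha(H^2-H_\infty^2)=\Delta .\label{master}
\end{equation}
Subtracting (\ref{E2}) from (\ref{E1}) gives
\begin{equation}
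\beta+\gamma-\epsilon=\Delta/H^2 .\label{sum}
\end{equation}
Now $H^2$ is a constant plus a multiple of $a^{-\alpha}$ precisely when $2\dot H+\alpha H^2$ is constant. Since $\ddot y>0$, the function $y$ is not constant on any interval. By (\ref{master}) such a law therefore holds if and only if $q^2=c^2$, and it then reads
\begin{equation}
H^2=H_0^2\left[\Omega_{\Lambda0}+\Omega_{M0}\Big(\frac{a_0}{a}\Big)^{\alpha}\right],\qquad
\Omega_{\Lambda0}=1-\Omega_{M0}=\frac{H_\infty^2}{H_0^2}.\label{law}
\end{equation}
Here the subscript $0$ denotes present values.

For any expanding solution we define
\begin{equation}
\Omega_M=\frac{2\epsilon}{\alpha},\qquad \Omega_b=\frac{2\beta}{\alpha},\qquad \Omega_{DM}=\Omega_M-\Omega_b .
\end{equation}
Thus $\Omega_M$ is the matter density parameter inferred from the deceleration, and it agrees with (\ref{law}). The baryon parameter $\Omega_b$ is normalized as in \cite{ack} and tends to $8\pi G\rho/3H^2$ for large $\omega$. The remainder $\Omega_{DM}$ is the apparent dark matter. When $q^2=c^2$, equation (\ref{sum}) gives
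\begin{equation}
\epsilon=\beta+\gamma,\qquad \Omega_{DM}=\frac{2\gamma}{\alpha}.\label{DM}
\end{equation}
So $\Omega_{DM}>0$ exactly when $c>0$. For a real or complex field, $\Delta=0$ forces $c=q=0$, and therefore $\Omega_{DM}=0$.

Let $q^2=c^2$ and $c>0$. Then $K=c^2$, and $H>0$ requires $\dot y>0$. With $\tau=\mu t/2$, equations (\ref{ygen}) and (\ref{K}) give
\begin{equation}
y=\Big(\frac M\Lambda+\frac{2c}{\mu}\coth\tau\Big)\sinh^2\tau .\label{ysol}
\end{equation}
It follows that $\dot y+c=\mu y\coth\tau$, so $H=H_\infty\coth\tau$ and $a^\alpha\propto\sinh^2\tau$. The two terms in the bracket of (\ref{ysol}) are in the ratio $\beta:\gamma$. In terms of the baryon fraction $b=\Omega_b/\Omega_M$, the solution is therefore
\begin{equation}
\Phi=\Phi_0\Big(\frac a{a_0}\Big)^{\frac1{\omega+1}}Z,\quad \Psi=\Psi_0\pm\frac12\ln Z,\quad b=\frac{b_0}{Z},\quad
Z=b_0+(1-b_0)\frac H{H_0}.\label{sol}
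\end{equation}
Conversely, $H_0$ and $\Omega_{M0}$ fix $m$ and $\tau_0$, while $b_0$ fixes $M/c$ and $\Phi_0$ fixes the common scale of $M$ and $c$. This proves our first result.

\textit{For every $\omega>0$, $H_0>0$, $\Phi_0>0$, $0<\Omega_{M0}<1$ and $0\le b_0<1$ there is one value of $m$ for which the law (\ref{law}) holds for all $t>0$ with baryons as the only matter. The solution is (\ref{sol}), and it is unique up to the sign and a shift of $\Psi$. No such solution exists for a real or a complex BD field.}

The expansion history is the same for all $b_0$, including the vacuum case $b_0=0$. The endpoint $b_0=1$ is the known solution of \cite{ack,boisseau}. At redshift $z\ge0$ the ratio of $H$ to its value in radiation-free $\Lambda$CDM lies between $1$ and $(1+z)^{1/(2\omega+2)}$. For $\omega>4\times10^4$ \cite{cassini} the two rates agree to $10^{-4}$ up to $z=1100$.

\paragraph{The variation of $G$.}
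Equations (\ref{defs}) and (\ref{DM}) show that on these solutions
\begin{equation}
\frac{\dot G}{GH}=\frac\alpha2\,\Omega_{DM}-\frac1{\omega+1}.\label{Gdot}
\end{equation}
Lunar laser ranging gives $\dot G/G=(-5.0\pm9.6)\times10^{-15}\,{\rm yr}^{-1}$ \cite{llr}. With $H_0\simeq7\times10^{-11}\,{\rm yr}^{-1}$ and $\omega>4\times10^4$, this implies $|\gamma_0|<4\times10^{-4}$ at two standard deviations. Hence $\Omega_{DM0}<3\times10^{-4}$ for (\ref{sol}).

There is a similar relation for arbitrary $q$. Differentiate (\ref{master}), use $\Delta'=-2(\alpha-\gamma)\Delta$, and eliminate $\Delta$ by (\ref{sum}). For the jerk $j=1-3\epsilon+\ddot H/H^3$ this gives
\begin{equation}
j-1=(\alpha-3)\epsilon+(\alpha-\gamma)\Big(\frac\alpha2\,\Omega_{DM}-\gamma\Big).\label{jerk}
\end{equation}
Every solution that satisfies the two local bounds thus has $j_0\simeq1+\frac92\Omega_{DM0}$. For $\Omega_{DM0}=0.26$ this is $2.17$, whereas $\Lambda$CDM has $j=1$.

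\paragraph{The growth of perturbations.}
We now obtain a limit that does not depend on local measurements of $\dot G$. On (\ref{sol}) we have $\kappa=1$, $\beta=b\epsilon$, $\gamma=(1-b)\epsilon$ and
\begin{equation}
0<\gamma\le\epsilon\le\alpha/2<2,\qquad b'=\beta(1-b).\label{ranges}
\end{equation}
We shall use the constants
\begin{equation}
\lambda=2-\frac\alpha2,\qquad n=\frac{\alpha-2}{\lambda}=2+\frac4\omega,\qquad L=12(1+n),\qquad \xi=2-\frac4\alpha,
\end{equation}
and, with $\theta=\gamma/6$, the variables
\begin{equation}
W=D'+2\gamma\nu,\quad V=\frac{\nu'+\theta\nu}{\ell},\quad A=\sqrt{|\nu|^2+|V|^2},\quad B=\sqrt{|s|^2+\frac{|s'|^2}{\ell^2}}.
\end{equation}
Here $A$ and $B$ are the amplitudes of the two scalar waves. The use of $W$ removes the large term $\nu'$ from (\ref{PD}). With (\ref{gammaprime}), equations (\ref{PD})--(\ref{Ps}) take the form
\begin{align}
D'&=W-2\gamma\nu,\qquad \nu'=\ell V-\theta\nu,\label{F1}\\
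W'&=-(2-\epsilon)W+2\gamma(2+\gamma-\alpha)\nu+(\alpha-2)\beta D,\\
V'&=-\ell\nu-(\alpha-1-\gamma-\theta)V\nonumber\\
&\quad+\ell^{-1}\big\{(1-\kappa\gamma)W+\beta D-[2\gamma(1-\kappa\gamma)+\theta^2]\nu\big\},\\
(s'/\ell)'&=-\ell s-(\alpha-1-\gamma)s'/\ell\nonumber\\
&\quad+\ell^{-1}\big\{(\alpha-3-\gamma)(W-2\gamma\nu)+(\alpha-3)\beta D\big\}.\label{F4}
\end{align}
From (\ref{ranges}) and $3<\alpha<4$ we have
\begin{gather*}
\alpha-1-\gamma\ge2\theta,\qquad |1-\gamma|\le1,\qquad |2\gamma(1-\gamma)+\theta^2|\le2\gamma,\\
|2+\gamma-\alpha|\le\alpha-2,\qquad |\alpha-3-\gamma|\le3/2 .
\end{gather*}
The terms proportional to $\ell$ cancel in $A'$ and $B'$. The following inequalities between locally Lipschitz functions therefore hold almost everywhere:
\begin{align}
|D|'&\le|W|+2\gamma A,\label{I1}\\
|W|'&\le-(2-\epsilon)|W|+(\alpha-2)(2\gamma A+\beta|D|),\label{I2}\\
A'&\le-\theta A+\ell^{-1}(|W|+2\gamma A+\beta|D|),\label{I3}\\
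B'&\le\ell^{-1}\big(\tfrac32|W|+3\gamma A+\beta|D|\big),\label{I4}\\
(|W|/\ell)'&\le\ell^{-1}(-|W|+4\gamma A+2\beta|D|).\label{I5}
\end{align}
The last one follows from (\ref{I2}) and $\ell'=(\epsilon-1)\ell$.

We combine the first two using the weight
\begin{equation}
w=\frac2\alpha+\frac{4n}{\alpha^2}\gamma,\qquad \frac2\alpha\le w\le\frac{2(1+n)}{\alpha}=\frac1\lambda .
\end{equation}
Using $w^2\ge4/\alpha^2$, $\beta=\epsilon-\gamma$, $\alpha-2=n\lambda$ and (\ref{gammaprime}), we find
\begin{multline}
1+w'-(2-\epsilon)w-(\alpha-2)\beta w^2\\
\le-\frac{4-\alpha}{\alpha}\Big(1-\frac{2\epsilon}{\alpha}\Big)+\frac{4n\gamma}{\alpha^2}\Big[(2\epsilon-\alpha)+\Big(\gamma-\frac\alpha2\Big)\Big]\le0 .
\end{multline}
By (\ref{I1}) and (\ref{I2}), the quantity $X=|D|+w|W|$ then obeys
\begin{equation}
X'\le(\alpha-2)\beta wX+2(1+n)\gamma A .\label{X}
\end{equation}
We measure the size of a perturbation by
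\begin{equation}
\mathcal E=|D|+w|W|+B+LA+\Big(L+\frac32\Big)\frac{|W|}{\ell}.\label{norm}
\end{equation}
It satisfies $|\delta|\le\mathcal E$ and contains no positive power of $\ell$. For a perturbation at rest with no scalar waves, $\mathcal E=|\delta|$.

Add (\ref{X}) and (\ref{I3})--(\ref{I5}) with the weights in (\ref{norm}). The last term of (\ref{X}) cancels against $-L\theta A$, and the terms $|W|/\ell$ cancel among themselves. Since $L>36$, what remains is
\begin{align}
\mathcal E'&\le(\alpha-2)\beta wX+\ell^{-1}\big[(6L+9)\gamma A+(3L+4)\beta|D|\big]\nonumber\\
&\le\Big[(\alpha-2)\beta w+\Big(7+\frac{10}{3}Lb\Big)\frac\epsilon\ell\Big]\mathcal E .\label{gronwall}
\end{align}
Both terms can be integrated. By (\ref{ranges}), $\beta=b'/(1-b)$ and $\beta\gamma=\epsilon b'\le\alpha b'/2$, so
\begin{equation}
(\alpha-2)\beta w\le\xi\,[\,nb-\ln(1-b)\,]' .
\end{equation}
By (\ref{law}), $\epsilon/\ell^2$ is exactly proportional to $a^{2-\alpha}$. Let the subscript $i$ refer to an arbitrary initial time. Writing $\epsilon/\ell=\sqrt\epsilon\,\sqrt{\epsilon/\ell^2}$, we obtain
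\begin{equation}
\frac\epsilon\ell\le\frac{\alpha}{2\ell_i}\Big(\frac a{a_i}\Big)^{1-\alpha/2},\qquad
\int_{a_i}^\infty\frac\epsilon\ell\,\frac{da}{a}\le\frac{\alpha}{(\alpha-2)\ell_i}\le\frac3{\ell_i}.
\end{equation}
Since $b$ is nondecreasing, integration of (\ref{gronwall}) gives our second result.

\textit{On the solution (\ref{sol}), every linear scalar mode satisfies, for all $k>0$ and all $0<t_i\le t$,}
\begin{equation}
|\delta(t)|\le\mathcal E(t_i)\left(\frac{1-b_i}{1-b}\right)^{\xi}\exp\left[\xi nb+(21+10Lb)\frac{a_iH_i}{k}\right],\label{bound}
\end{equation}
\textit{where $b=b(t)$. In particular, a mode with $k\ge a_iH_i$ obeys}
\begin{equation}
|\delta(t)|\le C(\omega)\,\mathcal E(t_i)\left(\frac{\Omega_M(t)}{\Omega_{DM}(t)}\right)^{2-4/\alpha}.\label{bound2}
\end{equation}

The constant $C(\omega)$ stays bounded as $\omega\to\infty$. By (\ref{sol}), the ratio $\Omega_M/\Omega_{DM}=1/(1-b)$ has a finite limit as $t\to\infty$. The total growth is thus bounded, however early the mode enters the horizon.

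For example, take $\omega>4\times10^4$ and $b_0=0.16$. Then (\ref{bound}) gives $|\delta(t_0)|\le2\,\mathcal E(t_i)$ whenever $\ell_i\ge250$. At $z=1100$ this covers $k\gtrsim1\,{\rm Mpc}^{-1}$. By contrast, real dark matter with the same $H(a)$ corresponds to $c=q=0$. Equation (\ref{linD}) then gives $D\propto a^{\alpha-2}$ in the matter era. For large $\omega$ and $\ell_i$, growth by a factor $10^3$ is compatible with (\ref{bound}) only if $\Omega_{DM}/\Omega_M\lesssim e^2\,10^{-9/2}\simeq2.3\times10^{-4}$.

\paragraph{Optimality of the exponent.}
Start at the time when $b=1/2$, with $D=1$ and the other five initial values zero, so that $\mathcal E(t_i)=1$. Stop at a fixed value $b\in(1/2,1)$. Let $b_0\to1$ at fixed $H(a)$, and let $\ell_i\to\infty$. The interval has bounded length in $\ln a$ and moves to early times, so $\epsilon\to\alpha/2$ on it. The quantity $\mathcal E$ stays bounded by (\ref{gronwall}), and $A,B\to0$ by (\ref{I3}) and (\ref{I4}). Hence $\delta$ tends to the solution of
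\begin{equation}
\delta''+\lambda\delta'=\frac\alpha2(\alpha-2)b\,\delta,\qquad b'=\frac\alpha2b(1-b),
\end{equation}
with $\delta=1$ and $\delta'=0$ initially. The growth rate $v=\delta'/\delta$ obeys $v'+v^2+\lambda v=\frac\alpha2(\alpha-2)b$. The function $v_*=(\alpha-2)(2b-1)$ also vanishes initially, and
\begin{equation}
v_*'+v_*^2+\lambda v_*-\frac\alpha2(\alpha-2)b=(\alpha-2)(3\alpha-8)\Big(b-\frac12\Big)(b-1)\le0 .
\end{equation}
By comparison $v\ge v_*$, and integration gives
\begin{equation}
\delta\ge[4b(1-b)]^{-\xi}\ge4^{-\xi}(\Omega_M/\Omega_{DM})^{\xi}.
\end{equation}
Since $b$ may be arbitrarily close to $1$, \textit{the exponent in (\ref{bound2}) cannot be lowered.}

\paragraph{Solutions with $q^2\neq c^2$.}
Bounded growth does not depend on the condition $q^2=c^2$. Consider any solution (\ref{p}) with $1/2<p<1$. Then $c>0$ and $\dot y\ge\sqrt K$, so
\begin{equation}
0<\gamma=\frac{\alpha c}{\dot y+c}\le\frac{\alpha c}{\sqrt K+c}=\alpha-\frac1p .
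\end{equation}
Since $\Delta=(c^2-K)/(\alpha y^2)$, equation (\ref{master}) gives $2\epsilon\le\alpha+(K/c^2-1)\gamma^2/\alpha$. Therefore $\epsilon\le\max(\alpha/2,1/p)<2$.

We now take $\lambda=2-\max(\alpha/2,1/p)$ and $\theta=\eta\gamma$, with $\eta=(1/p-1)/(2\alpha)$. Equations (\ref{F1})--(\ref{F4}) remain valid, and again $\alpha-1-\gamma\ge2\theta$. So (\ref{I1}) is unchanged, and (\ref{I2})--(\ref{I5}) hold with the coefficients of their positive terms replaced by a constant $C$ that depends only on the background. Set $L=(2+C/\lambda)/\eta$ and
\begin{equation}
\tilde{\mathcal E}=|D|+|W|/\lambda+B+LA+C(L+1)|W|/\ell .
\end{equation}
The same cancellations give $\tilde{\mathcal E}'\le C_0[\beta+(\beta+\gamma)/\ell]\,\tilde{\mathcal E}$ for another such constant $C_0$.

As $a\to0$, we have $\beta=O(a^{1/p})$, and $aH$ is asymptotic to a multiple of the decreasing power $a^{1-1/p}$. As $a\to\infty$, we have $\beta+\gamma=O(a^{-\alpha})$ and $aH\simeq aH_\infty$. It follows that
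\begin{equation}
\int_0^\infty\beta\,\frac{da}{a}<\infty,\qquad
\sup_{a_i}\frac1{a_iH_i}\int_{a_i}^\infty(\beta+\gamma)\,aH\,\frac{da}{a}<\infty .
\end{equation}
Integrating the inequality for $\tilde{\mathcal E}$, we conclude that \textit{on every solution with $1/2<p<1$,}
\begin{equation}
|\delta(t)|\le C_1\,e^{C_2a_iH_i/k}\,\tilde{\mathcal E}(t_i),
\end{equation}
\textit{with $C_1$ and $C_2$ independent of $k$, $t_i$ and $t\ge t_i$.} For $\omega>\sqrt2$ this open set of solutions contains the choice $K=2c^2$, $c>0$ of \cite{acc}, with or without baryons.

\section{Conclusion}

We have examined the proposal of \cite{acc} for both cosmological tasks of dark matter. For the expansion it holds in a much stronger form than the late-time series suggested. The condition $q^2=c^2$ is preserved by the evolution and gives the Friedmann law (\ref{law}) exactly, from the big bang onwards and for any baryon fraction. No free function is needed. The hyperbolic sign is essential, since a real or complex field obeys this law only when dust supplies the whole matter term.

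For the growth of structure the proposal fails. The gravitational constant decreases towards the past roughly as $1/H$, so the baryons lose their self-gravity. This is the kind of suppression found numerically at $\omega=-1$ in \cite{gervani1,gervani2}. The bound (\ref{bound}) proves that the perturbations of the two scalar fields cannot make up for it on any scale inside the horizon. Its exponent is optimal, and growth remains bounded on an open set of solutions. Independently, (\ref{Gdot}) and (\ref{jerk}) show that an apparent dark matter density of the observed size requires either an excluded value of $\dot G/G$ or a jerk about twice that of $\Lambda$CDM.

Our analysis is classical and concerns flat backgrounds with dust and their linear perturbations. It does not treat radiation, nonlinear structures, or the quantum instability expected from the negative kinetic energy of the phase.

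\end{document}
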